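# Short proofs for generalized selfish bin packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dósa and Epstein proved that the prices of anarchy of selfish bin packing equal 1.7 for general weights, and are strictly smaller for unit weights. We give a short, self-contained proof. It also narrows their interval for the unit-weight price of anarchy from [1.696646, 1.6993996] to [1.69674, 1.69862]. We then reprove all their other prices of anarchy and stability, improving one more bound.

## 1. Introduction

Each item has a size in $(0,1]$ and a weight $w_i>0$. A *bin* is a set of items of total size at most 1. A *packing* partitions the items into bins, and OPT is the least possible number of bins. An item $i$ in bin $B$ pays $w_i/w(B)$.

A packing is a *Nash equilibrium* (NE) if no item gains by moving alone. It is a *strong equilibrium* (SNE) if no set of items can move, to old or new bins, so that all its members gain. It is *weakly Pareto optimal* (WPO) if no packing is better for every item. It is *strictly Pareto optimal* (SPO) if no packing is better for some item and worse for none.

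The *price of anarchy* (PoA) is the worst-case ratio, as OPT → ∞, between the number of bins in the worst NE and OPT. The *price of stability* (PoS) uses the best NE. The prefixes S, WPO and SPO restrict these to equilibria of the corresponding kind.

### Previous results

Selfish bin packing was introduced by Bilò [2]. Ma et al. [10] proved PoA ≤ 1.7 for unit weights, using the ratio 1.7 of First Fit [8]. The analysis of First Fit has since been simplified and sharpened [6, 11].

The best bounds I know are those of Dósa and Epstein [3], with journal versions in [4, 5]. For general weights they proved Theorem 1(a) below. For unit weights they proved
$$1.696646\le \text{PoA}\le 1.6993996,\qquad 1.61678\le\text{SPO-PoA}\le 1.628113 .$$
They also proved Theorem 2(a,b). I know of no simpler later proofs of these results. Comparisons below refer to [3], as I have not seen the full journal texts.

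### Results

**Theorem 1 (main theorem).**

(a) For general weights, PoA = SPoA = SPoS = WPO-PoA = SPO-PoA = 1.7.

(b) For unit weights,
$$1.69674<\tfrac{677}{399}\le \text{WPO-PoA}=\text{PoA}\le 1.7-\tfrac1{720}<1.69862 .$$
In particular, all four prices of anarchy are below 1.7.

The *chain* of a positive integer $m$ is the sequence $k_1=m$, $k_{i+1}=k_i(k_i+1)$. Put $S(m)=\sum_i 1/k_i$.

**Theorem 2 (the remaining prices).**

(a) For any weights, PoS = WPO-PoS = SPO-PoS = 1.

(b) For unit weights, SPoA $=S(1)\approx1.69103$ and SPoS $=\Theta:=\frac{19}{12}+S(36)\approx1.6118624$.

(c) For unit weights, $1.61678<\frac{23}{15}+\frac35S(8)\le\text{SPO-PoA}\le\frac{13}8$.

Here $\Theta$ is the constant of [3, §5.2], misprinted as 1.611824 in that paper's abstract.

### What is new

Both numerical bounds in Theorem 1(b), and the bound 13/8, improve on [3]. The simplifications are as follows.

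- The upper bound in Theorem 1(b) takes some twenty lemmas in [3], and redistributes charges along a matching defined by the optimum. We use one function of the item size, with one parameter and no redistribution.
- The lower bound in Theorem 1(b) uses ten fixed sizes instead of a recursive construction.
- For Theorem 1(a), one observation turns *every* First Fit packing into a unique SNE. No stability check of a particular instance is needed.
- For Theorem 2, a grouping rule replaces an 18-step algorithm, and direct exchanges replace numerically optimized parameters.

No outside result is used, and known arguments are credited and reproved. The proof of Theorem 1 ends with Section 4. We do not treat convergence time, a separate topic of [3].

## 2. Preliminaries

We identify an item with its size and call it *huge* if it exceeds 1/2. A *$k$-bin* has exactly $k$ items. The *load* $s(B)$ of a bin is its total size, and its *gap* is $1-s(B)$.

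For upper bounds we give the items nonnegative *values*. If every bin of a packing has value at least 1, and every bin of an optimal packing has value at most $R$, then the packing has at most $R\cdot$OPT bins.

The next lemma is from [3, 7]. A *greedy run* repeatedly removes a heaviest bin that can be formed from the remaining items, breaking ties arbitrarily.

**Lemma 3.** The strong equilibria are exactly the outputs of greedy runs.

*Proof.* Let $B_1,B_2,\dots$ be a greedy run, and let $B_j$ be the first bin that meets a deviating coalition. Earlier bins keep their items, and by maximality have no room for a later item. So a deviator from $B_j$ ends in a bin contained in $B_j\cup B_{j+1}\cup\cdots$. This bin is no heavier than $B_j$, so the deviator does not gain.

Conversely, sort the bins of an SNE by nonincreasing weight. If $B_j\cup B_{j+1}\cup\cdots$ contained a bin heavier than $B_j$, its items would all gain by forming it. ∎

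## 3. General weights: proof of Theorem 1(a)

Call an ordered packing *first-fit* if no item fits into the gap of an earlier bin.

**Lemma 4.** Every NE is first-fit in some order. Conversely, for suitable weights, any given first-fit packing is the unique SNE and is SPO.

*Proof.* Sort the bins of an NE by nonincreasing weight. An item that fitted into an earlier bin would gain by moving there.

Conversely, let $B_1,B_2,\dots$ be first-fit. Number the items bin by bin and put $w_i=2^{-i}$. Then $B_j$ is the unique heaviest bin contained in $B_j\cup B_{j+1}\cup\cdots$. Indeed, any other such bin omits an item of $B_j$, and that item outweighs all later bins together.

By Lemma 3, the packing is the unique SNE. Given another packing, take the first $B_j$ that is not one of its bins. The items of $B_j$ then lie in lighter bins and pay more. Hence the first-fit packing is SPO. ∎

All five prices therefore equal the worst asymptotic ratio of first-fit packings. We show that this ratio is 1.7.

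**Upper bound.** This is Sgall's argument [11]. Give huge items value 1. Give every other item $x$ value $\frac65x+b(x)$, where
$$b(x)=\operatorname{median}\{0,\ \tfrac35(x-\tfrac16),\ \tfrac1{10}\}.$$
Since $b(x)\le\frac3{10}x$, a bin without a huge item has value at most 3/2. Beside a huge item there are at most two items larger than 1/6, and if there are two, their bonuses total at most $\frac35(\frac12-\frac13)=\frac1{10}$. So every bin has value at most $1+\frac35+\frac1{10}=1.7$.

In a first-fit packing, let $B_1,\dots,B_t$ be the bins of value below 1, in order. They have no huge items, and their gaps $g_i$ exceed 1/6. For $i<t$ we have $g_i<1/2$, so $B_i$ has at least two items.

For $i\le t-2$, the bin $B_{i+1}$ thus has two items larger than $g_i$. Its value is below 1, so $g_i<1/3$. Therefore
$$\tfrac65s(B_i)+b(B_{i+1})\ge\tfrac65(1-g_i)+2\cdot\tfrac35(g_i-\tfrac16)=1 .$$
Summing, these $t$ bins have total value at least $t-2$. The packing has at most $1.7\,\mathrm{OPT}+2$ bins.

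**Lower bound.** As in [8], we perturb the sizes 1/6, 1/3 and 1/2. Let $N$ be a multiple of 10, and define $d_1,\dots,d_N$ by
$$d_{2j-1}=0.04\cdot2^{-j},\qquad d_{2j}=-0.01\cdot2^{-j}.$$
Each positive term exceeds the absolute sum of all negative terms from its predecessor onward. So any block of two or more consecutive terms has positive sum, even after adding one later term.

Take items $a_i=\frac16+d_i$ and $b_i=\frac13+d_i-\eta$, and $N$ huge items of distinct sizes at most $\frac12+\eta$. Pack the $a_i$ in consecutive fives, then the $b_i$ in consecutive pairs, then the huge items singly. For small $\eta>0$, the block property shows that this packing is first-fit. It has $1.7N$ bins.

The identity $d_{2j}=-d_{2j+3}$ pairs off all but four indices. A pair $\{i,i'\}$ gives two sets $\{a_i,b_{i'}\}$ and $\{a_{i'},b_i\}$, each of which fits with a huge item. Twelve items remain, so OPT ≤ $N+8$. ∎

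All sizes in this instance are distinct, so the result also holds when weight must be a function of size.

## 4. Unit weights: proof of Theorem 1(b)

With unit weights, an item gains exactly when it ends up in a bin with more items.

Adding an item of size 1, in its own bin, makes any NE weakly Pareto optimal, because that item always pays 1. Hence WPO-PoA = PoA. This remark and the following clean-up are from [3].

**Lemma 5.** In an NE, for each $K$, at most one bin has at least $K$ items and gap at least $\frac1{K+1}$. Moreover, after deleting at most six bins:

1. every bin with at least six items has gap below 1/7;
2. for $k\le5$, every item in a $k$-bin is larger than the gap of every $k$-bin, including its own.

*Proof.* Given two bins as in the first claim, take one with no more items than the other. It has an item of size at most $\frac1{K+1}$, which would gain by moving to the other bin.

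Delete the exceptional bin for $K=6$. For each $k\le 5$, delete a $k$-bin containing a smallest item among all $k$-bins. This item fits into no other $k$-bin, which gives property 2. ∎

Property 2 has two consequences:

- For $k\le 5$, a $k$-bin has gap below $\frac1{k+1}$. In particular, the item in a 1-bin is huge.
- If a 2-bin $\{x,x'\}$ has no huge item, both its items exceed 1/4, because $x>1-x-x'\ge\frac12-x$.

### 4.1 Upper bound

Take an NE and delete the bins of Lemma 5. Let $\frac13-\alpha$ be the largest gap of a remaining 2-bin, so that $\alpha>0$. If there is no 2-bin, put $\alpha=\frac13$.

Every 2-bin has load at least $\frac23+\alpha$. The idea is to turn the surplus $\alpha$, however small, into a constant by using a slope of order $1/\alpha$. Put
$$C=\tfrac7{10}-\tfrac1{720},\qquad \lambda=2+\tfrac1{360\alpha},\qquad \ell(x)=\tfrac15+\lambda(x-\tfrac16),$$
$$f(x)=\operatorname{median}\{\tfrac76x,\ \ell(x),\ \tfrac43x\},$$
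and define the values
$$v(x)=\begin{cases}f(x),& x\le\frac14,\\ C-f(\frac12-x),&\frac14<x\le\frac12,\\ 1,&x>\frac12.\end{cases}$$

Since $\ell(x)/x$ is increasing, $f(x)/x$ is nondecreasing. Hence
$$\sum x_i\le t\quad\Longrightarrow\quad\sum f(x_i)\le f(t).\tag{1}$$
For $\frac14<x\le\frac12$, the bounds $\frac76y\le f(y)\le\frac43y$ give $\frac43x\le v(x)\le\frac76x+\frac7{60}\le\frac53x$. Thus
$$f(x)\le v(x)\le\tfrac53x\qquad\text{for all }x\le\tfrac12.\tag{2}$$

**Every bin has value at most $1+C$.**

Without a huge item, the value is at most 5/3 by (2). With a huge item, the other items total less than 1/2. If none of them exceeds 1/4, their value is at most $2/3<C$. Otherwise one of them, $x$, exceeds 1/4. By (1), the rest have value at most $f(\frac12-x)=C-v(x)$.

**Every remaining bin of the NE has value at least 1.**

This is clear for a bin with a huge item. A bin with at least six items has value at least $\frac76\cdot\frac67=1$. Two cases remain.

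*Bins with $k\in\{3,4,5\}$ items.* Let $s$ be the load and $g=1-s<\frac14$ the gap. By (2), it suffices to bound the sum of $f$ over the bin.

Suppose $g\ge\frac16$. Then
$$\frac g{1-g}=\frac15+\frac{6}{5(1-g)}\Big(g-\frac16\Big)\le\min\{\ell(g),\tfrac43g\}\le f(g).$$
Every item $x$ exceeds $g$, so $f(x)/x\ge f(g)/g\ge1/s$. The sum is at least 1.

Suppose $g<\frac16$, so that $s>\frac56\ge\frac k6$. If $f(x)\ge\ell(x)$ for all items, the sum is at least
$$\tfrac k5+\lambda(s-\tfrac k6)\ge\tfrac k5+\tfrac65(s-\tfrac k6)=\tfrac65s>1.$$
Otherwise some item has $f(x)=\frac43x<\ell(x)$, which forces $x>\frac16$. The sum is then at least $\frac76s+\frac16x>\frac{35}{36}+\frac1{36}=1$.

*Bins with two items.* Write the items as $\frac12-y$ and $\frac12-y'$. Both exceed 1/4, so we need
$$f(y)+f(y')\le2C-1=\tfrac25-\tfrac1{360}.$$
The gap is $y+y'\le\frac13-\alpha$. Both items exceed $\frac13-\alpha$ by Lemma 5, so $y,y'<\frac16+\alpha$. Since $f(y)\le\max\{\frac76y,\ell(y)\}$, by symmetry three inequalities suffice:
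$$\begin{aligned}
\tfrac76y+\tfrac76y'&\le\tfrac7{18}=\tfrac25-\tfrac1{90},\\
\ell(y)+\ell(y')&\le\tfrac25-\lambda\alpha\le\tfrac25-\tfrac1{360},\\
\tfrac76y+\ell(y')&\le\tfrac76(\tfrac16-2\alpha)+\ell(\tfrac16+\alpha)=\tfrac25-\tfrac1{360}-\tfrac\alpha3 .
\end{aligned}$$
For the last one, substitute $y\le\frac13-\alpha-y'$ and note that the result increases with $y'$.

The NE therefore has at most $(1.7-\frac1{720})\,\mathrm{OPT}+6$ bins. ∎

### 4.2 Lower bound

As in [3], we mix the patterns $(\frac12,\frac13,\frac16)$ and $(\frac12,\frac13,\frac17,\frac1{43})$. With $\varepsilon=10^{-6}$, put
$$h=\tfrac12+\varepsilon,\quad a_u=\tfrac13+u\varepsilon,\quad b_u=\tfrac16+u\varepsilon,\quad p=\tfrac17+\varepsilon,\quad q=\tfrac1{43}+\varepsilon .$$
Let $N$ be a multiple of 42. The instance consists of the items of these $38N$ bins:
$$13N\times\{h,a_{-60},b_{59}\},\qquad 6N\times\{h,a_{20},b_{-21}\},$$
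$$6N\times\{h,a_{50},b_{-51}\},\qquad 13N\times\{h,a_{130},p,q\}.$$
Repack them as follows.

| Number of bins | Contents | Gap |
|---|---|---|
| $38N$ | $h$ | $1/2-\varepsilon$ |
| $13N$ | $a_{-60},\ a_{130}$ | $1/3-70\varepsilon$ |
| $6N$ | $a_{20},\ a_{50}$ | $1/3-70\varepsilon$ |
| $2N$ | two $b_{59}$, three $b_{-21}$ | $1/6-55\varepsilon$ |
| $3N$ | three $b_{59}$, two $b_{-51}$ | $1/6-75\varepsilon$ |
| $13N/6$ | six $p$ | $1/7-6\varepsilon$ |
| $13N/42$ | forty-two $q$ | $1/43-42\varepsilon$ |

The gap of each $k$-bin is smaller than every item in a bin with at most $k$ items. So this is an NE. It has $\frac{1354}{21}N=\frac{677}{399}\cdot38N$ bins.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2(a,b)

For (a) we follow [3]. Take an optimal packing that maximizes $\sum_B w(B)^2$. An improving move would open no new bin and would increase this sum, so the packing is an NE. It is SPO because the payments add up to the number of bins. ∎

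From now on all weights are 1.

The *class* of an item $x$ is $\lfloor1/x\rfloor$. Put $H(x)=1/\lfloor1/x\rfloor$. Then
$$x\le H(x)\le(1+\tfrac1m)x\qquad\text{if $x$ has class at least }m.\tag{3}$$

**Lemma 6** (see [1, 9]). A set of total size at most $1/m$ has $H$-value at most $S(m)$.

*Proof.* Use induction on the number of items, and the identity $S(m)=\frac1m+S(m(m+1))$. If some item has class $m$, the others total at most $\frac1{m(m+1)}$, and induction applies. Otherwise (3) bounds the value by $\frac1m+\frac1{m(m+1)}\le S(m)$. ∎

### 5.1 Lower bounds

These instances are from [3]. Put $z_k=\frac1{k+1}+\varepsilon$. An *$m$-tail* consists of one item $z_k$ for each of the first $r$ terms $k$ of the chain of $m$. By telescoping, its size is below $1/m$ when $\varepsilon$ is small. We take $N$ large and suitably divisible, and finally let $r\to\infty$. We will use the following observation.

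> (∗) If a bin has at least $k$ items, all larger than $\frac1{k+1}$, then it has exactly $k$ items, each smaller than $\frac2{k+1}$.

Take $N$ copies of a 1-tail. Packing the items $z_k$ in groups of $k$, smallest first, is a greedy run. Hence SPoA ≥ $S(1)$.

Next take $N$ bins, each consisting of $z_1,z_3,z_8,z_8$ and a 36-tail. In this instance every item larger than $z_k$ exceeds $\frac2{k+1}$. By (∗), every greedy run packs the items $z_k$ in groups of $k$. Hence SPoS ≥ $1+\frac13+\frac28+S(36)=\Theta$.

### 5.2 Upper bound on the SPoA

In an SNE, the $k$-bins together hold at most $k$ items of size at most $\frac1{k+1}$. Otherwise $k+1$ such items would form a new bin. So all but at most $k$ of the $k$-bins have $H$-value at least 1.

Fix $K$. By Lemma 5 and (3), all but at most one of the bins with at least $K$ items have $H$-value at least $\frac K{K+1}$. By Lemma 6, the SNE has at most $(1+\frac1K)S(1)\,\mathrm{OPT}+K^2$ bins. Let $K\to\infty$. ∎

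### 5.3 Upper bound on the SPoS

Fix $K\ge9$ and an optimal packing. Call an item *tiny* if its class exceeds $K$. Call a $k$-bin *full* if all its items exceed $\frac1{k+1}$. We plan a packing into full bins, mixing classes as in [3], and show that a greedy run can almost follow the plan.

**The plan.** A column of the following table *applies* to an optimal bin if that bin has an item $y$ of class $j$ and an item $x$ of class $k$ with $x+y\le\theta$.

| $(j,k)$ | (1,2) | (3,4) | (3,5) | (3,6) | (7,8) | (7,9) |
|---|---|---|---|---|---|---|
| $\theta$ | 1 | 1/2 | 7/16 | 2/5 | 1/4 | 15/64 |
| $r$ | 1 | 2 | 1 | 1 | 4 | 1 |
| $\sigma$ | 1/2 | 1/12 | 1/30 | 1/30 | 1/56 | 1/252 |

Assign each optimal bin $Q$ to an applicable column with the largest $\sigma$, and call this number $\sigma(Q)$. If no column applies, put $\sigma(Q)=0$.

Split the bins assigned to each column into groups of $k-r$, ignoring the remainder. From each group take all the items $x$ and $r$ of the items $y$. These $k$ items have total size at most
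$$r\theta+(k-2r)\big(\theta-\tfrac1{j+1}\big)=1.$$
They form a full bin of $H$-value $1+r(\frac1j-\frac1k)=1+(k-r)\sigma$.

Pack the other items of each class $k\le K$ in groups of $k$. These bins are full and have $H$-value 1. Fewer than $K^2$ non-tiny items are left over. The number of planned bins is at most
$$H(\text{non-tiny items})-\sum_Q\sigma(Q)+O(1).$$

**The greedy run.** While tiny items remain, form a bin from as many of the smallest items as fit. Each of these bins except the last contains only tiny items and has load above $\frac K{K+1}$. So there are at most $H(\text{tiny items})+\mathrm{OPT}/K+1$ of them.

Then perform stages $k=K,\dots,1$. In stage $k$, first take all planned $k$-bins that are still intact, and then take arbitrary $k$-bins for as long as possible. No $k+1$ remaining items fit together at stage $k$, so this is a greedy run.

Suppose that $u$ unplanned bins containing non-tiny items were formed before stage $k$. They broke at most $Ku$ planned bins. Each unplanned bin of stage $k$ contains an item of size at most $1/k$. Since planned bins are full, this item is either a leftover or belongs to a planned bin with at least $k$ items. That planned bin was broken before stage $k$, since otherwise it would have been taken whole.

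So stage $k$ forms at most $K^2(u+1)$ unplanned bins. Initially $u\le1$, so all the stages together form $O_K(1)$ unplanned bins. The number of bins in the resulting SNE is at most
$$\sum_Q\big(H(Q)-\sigma(Q)\big)+\mathrm{OPT}/K+O_K(1).$$

**The count.** It remains to check that $H(Q)-\sigma(Q)\le\Theta$. List the classes in $Q$ in nondecreasing order. If the list begins 1, 3, 8, 8, the other items total less than 1/36, and Lemma 6 gives $H(Q)\le\Theta$.

The table below covers all other beginnings. An entry "≥ $m$" means that all further items, if any, have class at least $m$. A dagger means that the last two listed items total more than their threshold $\theta$, and the row just above it treats the opposite case.

In each row the unlisted items total at most $t$ and have class at least $m$. By (3),
$$H(Q)-\sigma(Q)\le\sum_{\text{listed }k}\frac1k+\Big(1+\frac1m\Big)t-\sigma .$$

| Beginning | $t$ | $m$ | $\sigma$ | Bound (rounded up) |
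|---|---|---|---|---|
| ≥2 | 1 | 2 | 0 | 1.5 |
| 1, 2 | 1/6 | 6 | 1/2 | 1.1945 |
| 1, 3, 4 | 1/20 | 20 | 1/12 | 1.5525 |
| 1, 3, 5 | 1/12 | 12 | 1/30 | 1.5903 |
| 1, 3, 5 † | 1/16 | 16 | 0 | 1.5998 |
| 1, 3, 6 | 3/28 | 9 | 1/30 | 1.5858 |
| 1, 3, 6 † | 1/10 | 10 | 0 | 1.61 |
| 1, 3, 7, 8 | 1/72 | 72 | 1/56 | 1.5975 |
| 1, 3, 7, 9 | 1/40 | 40 | 1/252 | 1.6090 |
| 1, 3, 7, 9 † | 1/64 | 64 | 0 | 1.6032 |
| 1, 3, 7, 10 | 3/88 | 29 | 0 | 1.6115 |
| 1, 3, 7, 11 | 1/24 | 24 | 0 | 1.6106 |
| 1, 3, 7, ≥12 | 1/8 | 12 | 0 | 1.6117 |
| 1, 3, 8, 9 | 7/180 | 25 | 0 | 1.6099 |
| 1, 3, 8, ≥10 | 5/36 | 10 | 0 | 1.6112 |
| 1, 3, ≥9 | 1/4 | 9 | 0 | 1.6112 |
| 1, 4, 4 | 1/10 | 10 | 0 | 1.61 |
| 1, 4, ≥5 | 3/10 | 5 | 0 | 1.61 |
| 1, ≥5 | 1/2 | 5 | 0 | 1.6 |

Every bound is below $\Theta$. Thus SPoS ≤ $\Theta+1/K$ for every $K\ge9$. ∎

## 6. Proof of Theorem 2(c)

### 6.1 Upper bound

Take a strictly Pareto optimal NE, delete the bins of Lemma 5, and fix an optimal packing. Call the items in 1-bins *singles*, and give them value 1. After deleting a bounded number of further bins, we will give every remaining bin value at least 1.

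**Bins with two items.** If such a bin is $\{z,x\}$ with $z$ huge, give $x$ value $x$ and give $z$ value $1-x$. Since $x$ exceeds the gap, $1-x<\frac{1+z}2<\frac32z$.

If it has no huge item, give each of its items $x$ value $\frac32x$. At most one bin of this kind has an item that shares its optimal bin with a single (as observed in [3]). To see this, suppose $\{x,x'\}$ and $\{y,y'\}$ are two such bins, with $x,y$ packed in the optimum beside singles $h,h'$. The singles are distinct because $x,y>\frac14$. Then $\{h,x\},\{h',y\},\{x',y'\}$ is a Pareto improvement. Delete the exceptional bin.

**Bins with at least three items.** Call a 3-bin a *donor* if its gap exceeds 1/5. If there are fewer than 80 donors, delete them. The remaining bins with at least three items have load at least 4/5, and we give their items value $\frac54x$.

Otherwise, set aside 80 donors. Call any other bin a *receiver* if it has at least three items, has gap above 1/7, and contains an item of size at most 1/4. Receivers have at most five items.

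Suppose that 60 receivers have the same number $k$ of items. Every item in a donor or receiver exceeds its bin's gap, so the following exchange is feasible.

1. Dissolve 20 donors. Put each of their 60 items into one of the other 60 donors, in place of its smallest item. The incoming item is below 2/5, and the free space exceeds 2/5.
2. Put each displaced item into one of the receivers, in place of its smallest item. The incoming item is below 4/15, and the free space exceeds 2/7.
3. The 60 newly displaced items have size at most $1/k'$, where $k'=\max(k,4)$. Pack them $k'$ to a bin.

No item pays more. The number of bins falls, so some item pays less, contradicting strict Pareto optimality.

Hence there are fewer than 180 receivers. Delete them and the 80 donors. Each remaining bin with at least three items has load at least 6/7, or has all its items above 1/4. Give its items value $\frac76x$, plus a bonus of $\frac1{24}$ when $x>\frac14$. Its value is then at least 1.

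**Optimal bins.** Every item $x$ other than a single has value at most $\frac32x$. So an optimal bin without a single has value at most 3/2. The items beside a single have value at most $\frac54\cdot\frac12=\frac58$ in the first case, and at most $\frac76\cdot\frac12+\frac1{24}=\frac58$ in the second.

The NE therefore has at most $\frac{13}8\,\mathrm{OPT}+O(1)$ bins. ∎

### 6.2 Lower bound

This instance is from [3]. In the notation of Section 5.1, put $q=\frac14-2\varepsilon$ and $e=\frac18+4\varepsilon$. Take $2N$ bins $\{z_1,z_3,q\}$, and $3N$ bins consisting of $z_1,z_3,e$ and an 8-tail.

Repack the items $z_k$ in groups of $k$, and the rest in $N$ bins $\{q,q,e,e,e\}$. This is an NE by the gap criterion of Section 4.2. As the tail grows, the ratio of its number of bins to $5N$ tends to $\frac{23}{15}+\frac35S(8)$.

Consider any packing in which no item pays more. Applying (∗) from the smallest size upward shows that the items $z_k$ with $k\ge72$ are packed as before, and that no $z_8$ shares a bin with a $q$.

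A bin containing a $q$ therefore has at least five items, all of size at least $e$. Since $3q+2e>1$, at most two of them have size at least $q$, so at least three equal $e$. There are $2N$ items $q$ and only $3N$ items $e$. This forces exactly the $N$ bins $\{q,q,e,e,e\}$.

By (∗), the items $z_8$, $z_3$ and $z_1$ are then also packed as before. No item gains, so the equilibrium is SPO. ∎
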